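# Every connected homotopy type is the classifying space of a Banach–Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected CW complex is weakly equivalent to $BG$ for a Banach–Lie group $G$. If the complex is simply connected, $G$ can be taken to be the unitary group of a C\*-algebra. In particular, all Eilenberg–Mac Lane spaces and all connected covers of compact Lie groups have Banach–Lie models.

## 1. Introduction

Milnor [16] showed that every connected countable complex is the classifying space of a topological group. Which homotopy types are classifying spaces of *Lie* groups? In finite dimensions there are strong restrictions, such as Cartan's theorem that $\pi_2(G)=0$. In infinite dimensions the problem has been approached one family of examples at a time.

- Kuiper's theorem [12] makes the Banach–Lie group $PU(\ell^2)$ a $K(\mathbb Z,2)$. The search for a geometric successor in degree three goes back at least to Baez [3].
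- The string group, the 3-connected cover of $\mathrm{Spin}(n)$, was first realised as a Lie 2-group [4, 20]. Whether it has a Lie group model remained open until Nikolaus, Sachse and Wockel [18] constructed a Fréchet one.
- For large classes of C\*-algebras, such as the $\mathcal Z$-stable ones, the homotopy groups of the unitary group are the $K$-groups, hence 2-periodic [11, 22]. Outside these classes, particular nonstable phenomena have been realised, recently by Toms [23].

To my knowledge, no Lie group model was known for $K(\mathbb Z,n)$ with $n\ge3$ or for the fivebrane group [19], and no Banach model was known for the string group. We settle the problem for all homotopy types.

For a Banach algebra $J$, let $GL(J)$ be the group of invertible elements of $1+J$ in the unitisation. For a C\*-algebra $A$, let $U(A)\subset GL(A)$ be the unitary subgroup. Both carry the norm topology.

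**Theorem A.** *For every connected CW complex $X$ there is a complex Banach–Lie group $G$ such that $BG$ is weakly equivalent to $X$.*

**Theorem B.** *For every simply connected CW complex $X$ there is a C\*-algebra $A$, not necessarily unital, such that $BU(A)$ is weakly equivalent to $X$.*

*If the homotopy groups of $X$ are countable, then $G$ and $A$ can be chosen separable.*

**Consequences.**

1. Every $K(M,n)$ with $M$ abelian and $n\ge1$ is the unitary group of a C\*-algebra, up to weak equivalence. So are the string group, the fivebrane group and all higher covers of $\mathrm{Spin}(n)$.
2. The groups $\pi_1U(A),\pi_2U(A),\dots$ can be any sequence of abelian groups.
3. On finite-dimensional manifolds, every nonabelian cohomology theory $[-,X]$ with $X$ connected classifies smooth principal bundles for one Banach–Lie group. This follows from Theorem A and the smoothing theorem of [17].

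These are existence results. In (1) the models have the correct classifying spaces, but I do not claim that the covering maps to $\mathrm{Spin}(n)$ are realised by homomorphisms.

**Method.** The construction resembles Wockel's treatment of principal 2-bundles [24]. There, gluing data that hold only up to higher cells give an object with a *strict* group action, provided the identifications are recorded instead of imposed. The symmetries of that object are compatible families of gauge transformations, and they form a Lie group because the compatibility conditions linearise.

Here we work with infinitely many levels of coherence. We glue vector bundles so that their nowhere vanishing sections model the universal cover of $X$, with a strict action of $\pi_1X$ (§§2–4). We then show that the norm topology gives the same homotopy type and that the gauge group acts transitively (§§5–7). The group $G$ is a stabiliser.

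Section 3 follows the pattern of Sullivan's and Mandell's cell algebras [13]. The filtration in §2 is modelled on configuration-space filtrations of mapping spaces [1]. Section 6 is related to the bounds of Calder and Siegel [6] on widths of homotopies.

**Conventions and quoted results.** The letters $U,V,W$ denote finite-dimensional Hermitian spaces, $v=\dim_{\mathbb R}V$, and $S(V)$ is the unit sphere. We model stable homotopy theory by unitary spectra, the complex analogue of orthogonal spectra [14, 21]. We use three results.

**(EM)** [9] Cochains with coefficients in a field take a homotopy pullback of spaces of finite type, over a simply connected base, to a derived tensor product.

**(Au)** [2, Theorem 2.13, for 0-jets and a 1-jet ample bundle] Let $\Delta$ be a closed real semialgebraic subset of the total space of $\mathcal O(1)\otimes V\to\mathbb{CP}^n$, of dimension at most $N\le v-2$. The inclusion of the holomorphic sections avoiding $\Delta$ into the continuous sections avoiding $\Delta$ is an integral homology isomorphism in degrees $<2(v-N)-3$.

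**(Mi)** [15, Theorem 1.2] Let $E$ be a Banach space, and let $\Omega\subset D^k\times E$ be open with nonempty $(k-1)$-connected slices. Every section of $\Omega$ over $\partial D^k$ extends over $D^k$.

To obtain this form of Michael's theorem, give $\Omega$ a complete metric. Its slices are then closed, lower semicontinuous and equi-locally contractible.

## 2. Systems of glued vector bundles

A *system* $\mathcal S$ is a well-ordered set of *cells*. A cell $e$ consists of a closed disc $D_e$ of dimension $k_e\ge0$, a Hermitian space $V_e\neq0$, and an attaching map $\varphi_e$. The following notions are defined together, by induction along the well-order.

- The *points* of $\mathcal S$ are the interior points $y$ of the discs $D_e$, with $V_y=V_e$, and one further point $*$, with $V_*=\mathbb C$.
- A *$V$-valued expression* is a finitely supported family $L=(L_y:V_y\to V)$ of linear maps with $L_y^*L_{y'}=0$ for $y\ne y'$ and $L_y^*L_y=\lambda_y^2\,\mathrm{id}$, where $\lambda_y\ge0$. It is a *unit* expression if $\sum\lambda_y^2=1$.
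- A *section* $s$ consists of a number $s(*)$ and continuous maps $s:D_e\to V_e$ satisfying $s(b)=\varphi_e(b)s$ for $b\in\partial D_e$. Here $Ls=\sum_yL_ys(y)$.
- For finite $\mathcal S$, let $C(\mathcal S,V)$ be the space of unit expressions, with the topology of pointwise convergence on sections.
- The attaching map is a continuous map $\varphi_e:\partial D_e\to C(\mathcal S',V_e)$, where $\mathcal S'$ is a finite subsystem of cells preceding $e$.

A *subsystem* is a set of cells that contains all cells involved in the attaching maps of its members. For infinite $\mathcal S$, the space $C(\mathcal S,V)$ is the colimit over finite subsystems. Each compact subset comes from a finite subsystem.

The basic identity is
$$\langle Ls,Ls'\rangle=\sum_y\lambda_y^2\,\langle s(y),s'(y)\rangle. \tag{1}$$
For a unit expression this is a convex combination. Hence upper bounds, lower bounds and nonvanishing all pass from earlier cells to the boundary of a new cell.

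In particular, a section of a subsystem extends to $\mathcal S$ without increasing its supremum norm, by radial extension over each cell. Sections can take arbitrary values at finitely many points, so an expression is determined by its effect on sections. Substituting unit expressions for the values $s(y)$ in an expression gives an expression of the same norm.

Give the space of sections the topology of uniform convergence on each cell, and put
$$Z(\mathcal S)=\{s: s(*)=1,\ s\text{ is nowhere zero}\}.$$
Attaching a cell $e$ replaces $Z(\mathcal S)$ by a pullback of the fibration
$$\operatorname{Map}(D_e,V_e\setminus0)\to\operatorname{Map}(\partial D_e,V_e\setminus0).$$
Call $d_e=v_e-1-k_e$ the *weight* of $e$. If $d_e\ge2$, the fibre $\Omega^{k_e}S^{v_e-1}$ is $(d_e-1)$-connected and of finite type.

Let $R(\mathcal S)(V)$ be the unreduced suspension of $C(\mathcal S,V)$. It consists of all $V$-valued expressions and a base point $\infty$. The operation $(L,L')\mapsto L\oplus L'$ makes $R(\mathcal S)$ a commutative unitary ring spectrum. For the empty system it is the sphere spectrum $\mathbb S$.

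**Lemma 2.1.** *Let $\mathcal S^+=\mathcal S\cup e$ be finite, with all weights at least $2$. Put $R=R(\mathcal S)$, $R^+=R(\mathcal S^+)$ and $d=d_e$. Then $R^+$ is a cell $R$-module relative to $R$. As a spectrum, it is obtained from $R$ by attaching one cell of degree $-d$ and then cells of degree $\le-d-2$, finitely many in each degree.*

*Proof.* Write $D=D_e$ and $W=V_e$. Let $R_n\subset R^+$ consist of $\infty$ and the expressions with at most $n$ support points in the interior of $D$.

Put $B_n=(D\times[0,\infty])^n$, with coordinates $(y_i,\lambda_i)$. Let $A_n\subset B_n$ be the set where some $\lambda_i\in\{0,\infty\}$, or some $y_i\in\partial D$, or two of the $y_i$ agree. This is a finite $\Sigma_n$-CW pair, with free action outside $A_n$.

Let $F_{W^n}$ be the free unitary spectrum at level $W^n$, a model of $\mathbb S^{-nv_e}$. A non-base point of $(R\wedge F_{W^n})(V)$ is an isometric embedding $(\iota_1,\dots,\iota_n):W^n\to V$ together with an expression $L$ of $\mathcal S$ valued in its orthogonal complement. The formula
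$$L+\sum_i\lambda_i\,\iota_i\operatorname{ev}_{y_i}$$
defines a map of $R$-modules $(R\wedge F_{W^n}\wedge B_{n+})/\Sigma_n\to R_n$. It sends the part over $A_n$ to $R_{n-1}$, and it sends the rest bijectively onto $R_n\setminus R_{n-1}$.

Inductively, all these spaces are levelwise compact Hausdorff, so $R_n$ is the corresponding pushout. It is therefore obtained from $R_{n-1}$ by attaching one free $R$-cell for each orbit of cells of $(B_n,A_n)$. These have degree at most $n(k_e+1)-nv_e=-nd$. For $n=1$ there is exactly one, of degree $-d$.

By induction on the number of cells of $\mathcal S$, the spectrum $R/\mathbb S$ has cells of degree $\le-2$, finitely many in each degree. The last assertion follows. ∎

We can also attach a finite CW pair $(B,B_0)$ along a map $\varphi:B_0\to C(\mathcal S,V)$, one cell at a time. A section of the result is a section $s$ of $\mathcal S$ together with a map $B\to V$ equal to $\varphi(b)s$ on $B_0$. Call this an *expansion* if $B_0$ is a strong deformation retract of $B$.

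**Lemma 2.2.** *A transfinite composite of expansions induces a trivial Serre fibration on $Z$ and a stable equivalence on $R$.*

*Proof.* For one expansion, the map on $Z$ is a pullback of a trivial fibration. Moving support points along the deformation retraction gives a levelwise deformation retraction on $R$. Now pass to limits and colimits, respectively. ∎

For finite $\mathcal S$, evaluation $(L,s)\mapsto Ls$ defines a ring map $R(\mathcal S)\to F(Z(\mathcal S)_+,\mathbb S)$.

**Proposition 2.3.** *Let $\mathcal S$ be finite, with all weights at least $2$. Then $Z(\mathcal S)$ is simply connected and of finite type. For every field $\mathbb F$, evaluation induces isomorphisms*
$$H_{-j}(R(\mathcal S);\mathbb F)\cong H^j(Z(\mathcal S);\mathbb F).$$

*Proof.* The first assertion follows from the fibrations above.

Suppose first that $\mathcal S$ is a single 0-cell $y$ with fibre $V$. Then $Z\simeq S(V)$, and $R$ has two cells, of degrees $0$ and $1-v$. Fix $u\in S(V)$. Define a loop $\mathbb R\cup\{\infty\}\to R(V)$ by $t\operatorname{ev}_y$ for $t\ge0$ and by $tu\operatorname{ev}_*$ for $t\le0$. Its evaluation $S^1\wedge S(V)_+\to S^V$ has degree $\pm1$, which proves this case.

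In general, induct on the maximal cell dimension and then on the number of cells. Let $\mathcal S^+=\mathcal S\cup e$. Attach $\partial D_e$, respectively $D_e$, to the empty system with fibre $V_e$, obtaining systems $\mathcal S_\partial\subset\mathcal S_D$. Substitution along $\varphi_e$ gives
$$Z(\mathcal S^+)=Z(\mathcal S)\times_{Z(\mathcal S_\partial)}Z(\mathcal S_D),\qquad R(\mathcal S^+)=R(\mathcal S)\wedge_{R(\mathcal S_\partial)}R(\mathcal S_D).$$
The second identity holds because the module cells of Lemma 2.1 and their attaching maps correspond. That lemma also shows that the smash product is derived.

The proposition holds for $\mathcal S$ and $\mathcal S_\partial$ by induction. It holds for $\mathcal S_D$, which is an expansion of a single 0-cell. Since $Z(\mathcal S_\partial)$ is simply connected, (EM) proves it for $\mathcal S^+$. ∎

## 3. Finite simply connected complexes

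Let $Y$ be a finite complex. A *$Y$-marking* of $\mathcal S$ is a map $f:Y\to Z(\mathcal S)$ whose values have length one at every point. It induces maps
$$\rho:C(\mathcal S,V)\to\operatorname{Map}(Y,S(V)),\qquad L\mapsto Lf.$$
Let $R_Y(V)$ be the unreduced suspension of $\operatorname{Map}(Y,S(V))$, viewed as the maps $Y\to S^V$ of constant length. By Freudenthal's theorem, $R_Y\to F(Y_+,\mathbb S)$ is a stable equivalence. Write $T$ for the cofibre of $R(\mathcal S)\to R_Y$.

A *problem* is a pair
$$\varphi:\partial D^k\to C(\mathcal S,V),\qquad h:D^k\to\operatorname{Map}(Y,S(V)),\qquad h|_{\partial D^k}=\rho\varphi.$$
This is exactly the data needed to attach a marked cell. The problem is *solvable* if $\varphi$ has an extension $\psi$ to $D^k$ with $\rho\psi\simeq h$ relative to $\partial D^k$.

The *join* of a problem with $S(U)$ is the problem on the disc $D^k*S(U)$, with values in $V\oplus U$, given by
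$$\cos\theta\,\varphi(b)\oplus\sin\theta\,u\operatorname{ev}_*,\qquad \cos\theta\,h(b)\oplus\sin\theta\,u.$$

Under these joins the spaces $C(\mathcal S,V)$ and $\operatorname{Map}(Y,S(V))$ form prespectra, based at constant vectors. Their levelwise suspensions are $R(\mathcal S)$ and $R_Y$. Therefore
$$\pi_jT=\operatorname*{colim}_V\ \pi_{j+v-1}\bigl(\operatorname{Map}(Y,S(V)),\,C(\mathcal S,V)\bigr), \tag{2}$$
where the relative groups are those of $\rho$. Thus every element of $\pi_{-d}T$ is represented by a problem of weight $d$. If $T\simeq*$, then every problem has a solvable join.

**Proposition 3.1.** *Let $Y$ be finite and simply connected. By attaching a sequence of marked cells of weight at least $2$, one can construct a system $\mathcal M$ such that $R(\mathcal M)\to R_Y$ is a stable equivalence and $Y\to Z(\mathcal M)$ is a weak equivalence. Each cell may be replaced by any of its joins before it is attached.*

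*Proof.* For the empty system, $T$ is the reduced Spanier–Whitehead dual of $Y$. It is a finite CW spectrum with cells of degree $\le-2$. We maintain a CW model of $T$ with cells of degree $\le-2$, finitely many in each degree.

Suppose a cell of $T$ forms a subcomplex $\mathbb S^{-d}$. By (2), attach a marked cell representing it; any join represents it equally well. By Lemma 2.1, the effect on $T$ is to collapse this sphere and then attach cells of degree $\le-d-1$, finitely many in each degree.

Let $-d$ now be the largest degree of a cell of $T$. The cells of that degree lie in a finite subcomplex. Collapse the cells of this subcomplex one at a time, in order of increasing degree. All newly created cells have degree $<-d$. Repeat this procedure.

We obtain a finite or infinite sequence of marked cells, with only finitely many of each weight. Every cell that ever appears in $T$ is eventually collapsed. Every homotopy class is supported in a finite subcomplex, so the colimit of the spectra $T$ is contractible. This proves the first assertion.

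Let $\mathcal M_i$ consist of the first $i$ cells. If all later cells have weight at least $N$, then $R(\mathcal M)/R(\mathcal M_i)$ has cells of degree $\le-N$. By Proposition 2.3, the map $Y\to Z(\mathcal M_i)$ is then a cohomology isomorphism in degrees $<N-1$ over every field.

Both spaces are simply connected and of finite type, so the connectivity of this map tends to infinity. Finally, $Z(\mathcal M)$ is the limit of the tower of fibrations $Z(\mathcal M_i)$. The Milnor exact sequence gives the second assertion. ∎

## 4. A strictly equivariant system

Let $X$ be a connected CW complex and $\pi=\pi_1X$. Let $\widetilde X$ be the singular complex of its universal cover. We suppress geometric realisations.

**Lemma 4.1.** *There are a directed poset $P$ with a free $\pi$-action, and an equivariant diagram $(X_p)_{p\in P}$ of finite simply connected simplicial sets over $\widetilde X$, with colimit $\widetilde X$. The number $r(p)$ of predecessors of $p$ is finite and tends to infinity along $P$.*

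*Proof.* Construct $P$ in countably many stages, starting from the empty poset. At each stage, consider every pair consisting of a finite lower set $I$ of the existing poset and a finite subcomplex $K\subset\widetilde X$ containing the images of all $X_q$ with $q\in I$.

Since $\widetilde X$ is a simply connected Kan complex, attaching finitely many arcs and discs factors $K\to\widetilde X$ through a finite simply connected $X_p$. Adjoin a free orbit $\pi p$, where $gp$ has predecessor set $gI$. Use the maps $X_q\to K\to X_p$ and their translates.

The resulting poset is directed and has no maximal element. The diagram is interleaved with the finite subcomplexes of $\widetilde X$, so its colimit is $\widetilde X$. ∎

The models of §3 are not functorial. We correct this by recording all comparison homotopies as further cells.

**Proposition 4.2.** *There is a system $\mathcal S$, on which $\pi$ acts by permuting cells, with an equivariant labelling $e\mapsto\ell(e)\in P$ such that:*

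1. *Each $\mathcal S_q=\{e:\ell(e)\ge q\}$ is a subsystem.*
2. *There are markings $X_q\to Z(\mathcal S_q)$ that are weak equivalences and commute strictly with $\pi$ and with the restrictions $Z(\mathcal S_q)\to Z(\mathcal S_p)$ for $q\le p$.*
3. *Every cell satisfies $v_e\ge r(\ell(e))$ and $k_e\le 3v_e/2$.*

*Proof.* Well-order the orbits of $P$ so that $r$ is nondecreasing, and treat them in that order. Throughout, all labels will lie in orbits already treated or being treated. For each treated $q$ we maintain:

$(\ast)$ The maps $R(\mathcal S_q)\to R_{X_q}$ and $X_q\to Z(\mathcal S_q)$ are equivalences.

Let $p$ represent the next orbit. At this moment $\mathcal S_p$ is empty, and we build it by Proposition 3.1. Whenever that construction calls for a marked cell $(D,V,\varphi,h)$, we attach the following block of cells instead.

Let $N$ be the order complex of $\{q:q<p\}$. For $q<p$, let $N_q\subset N$ be the order complex of $\{q':q\le q'<p\}$. It is finite and contractible. For each simplex $\sigma$ of $N$, with least vertex $q$, we construct maps
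$$\psi:D\times\sigma\to C(\mathcal S_q,V),\qquad H:D\times\sigma\times[0,1]\to\operatorname{Map}(X_q,S(V)).$$
We require that they be compatible with faces and that $\psi=\varphi$ on $\partial D\times\sigma$. We also require $H$ to be a homotopy from $\rho\psi$ to the pullback of $h$ to $X_q$, relative to $\partial D\times\sigma$.

Proceed by induction on simplices. The data already given define $\psi$ on $\partial(D\times\sigma)$ and $H$ on
$$\partial(D\times\sigma)\times[0,1]\ \cup\ D\times\sigma\times\{1\}.$$
This is a problem for $(\mathcal S_q,X_q)$. By $(\ast)$ and (2), its join with some $S(U)$ is solvable.

Replace $D$ by $D*S(U)$ and $V$ by $V\oplus U$, and join all previous data in the $D$-variable. The new problem for $\sigma$ is pulled back from the solvable one along the natural map
$$(D*S(U))\times\sigma\times[0,1]\to(D\times\sigma\times[0,1])*S(U).$$
It is therefore solvable, and the induction continues. There are finitely many simplices. After one more join we may assume $v\ge2r(p)$.

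Let $CN=N\times[0,1]/N\times\{1\}$ be the cone on $N$, a point if $N$ is empty. Attach the pair
$$(D\times CN,\ \ \partial D\times CN\cup D\times N)$$
along $\varphi$ and $\psi$. Give $D\times\{\text{apex}\}$ the label $p$ and mark it by $h$. Give $D\times C\sigma$ the label $\min\sigma$ and mark it by $H$.

Condition (1) and compatibility of the markings hold by construction. Joins preserve weight, so $\dim D\le v-3$. The new cells have dimension at most $\dim D+r(p)\le3v/2$, which gives (3).

The system $\mathcal S_p$ has gained exactly one cell, a join of the requested one. For $q<p$, the system $\mathcal S_q$ has gained the pair
$$(D\times CN_q,\ \ \partial D\times CN_q\cup D\times N_q).$$
This is an expansion because $N_q$ is contractible. No other $\mathcal S_q$ changes. Thus $(\ast)$ persists by Lemma 2.2, and it holds for $p$ once all blocks are attached.

Finally, attach the $\pi$-translates of these blocks. Distinct elements of $\pi p$ are incomparable, so this does not change $\mathcal S_p$. It changes the previously treated systems only by expansions. Lemma 2.2 also covers limit stages. ∎

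## 5. The gauge algebra

A *multiplier* of a system is a family $a(y)\in\operatorname{End}(V_y)$, indexed by the points and bounded on each cell, such that $as$ and $a^*s$ are sections whenever $s$ is. We do not require $a$ itself to extend continuously to cell boundaries.

The bounded multipliers form a C\*-algebra in the supremum norm. Being a multiplier can be tested on finite subsystems. Hence the square root of any positive multiplier is a multiplier.

**Lemma 5.1.** *A multiplier of $\mathcal S$ extends to $\mathcal S\cup e$, preserving positivity and any bound on its norm. The extension is continuous in the interior of $D_e$, and remains a multiplier after any continuous change supported in a compact subset of that interior.*

*Proof.* If $k_e=0$, extend by zero. Otherwise, for $b\in\partial D_e$, write the nonzero components of $\varphi_e(b)$ as $\lambda_y\iota_y$ with $\iota_y$ isometric. Put
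$$\hat a(b)=\sum_y\iota_y\,a(y)\,\iota_y^*.$$
These operators are uniformly bounded, and $\hat a(b)s(b)=\varphi_e(b)(as)$.

Following Dugundji [8], choose a locally finite partition of unity $(\chi_i)$ on the interior of $D_e$, and points $b_i\in\partial D_e$, such that $|y-b_i|\le3\operatorname{dist}(y,\partial D_e)$ on the support of $\chi_i$. Set $a(y)=\sum_i\chi_i(y)\hat a(b_i)$. Then
$$a(y)s(y)=\sum_i\chi_i(y)\Bigl[\hat a(b_i)\bigl(s(y)-s(b_i)\bigr)+\varphi_e(b_i)(as)\Bigr].$$
This tends to $\varphi_e(b)(as)$ as $y\to b\in\partial D_e$, so $as$ is a section. The same argument applies to $a^*$. The remaining assertions are immediate. ∎

**Lemma 5.2.** *Let $s,w$ be bounded sections with $|s|\ge\delta>0$ and $w(*)=0$. There is a multiplier $a$ with $a(*)=0$, $as=w$ and $\|a\|\le2\|w\|/\delta$.*

*Proof.* Assume $w\ne0$. It suffices to find $a$ with $a(*)=0$, $\|a\|\le\|w\|/\delta$ and $|as-w|<\|w\|/2$ at every point. One then iterates on the error and sums a geometric series.

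Construct $a$ cell by cell. Let $a_0$ be the extension from Lemma 5.1. By (1), the strict inequality holds on the boundary of the new cell, hence near it. Put
$$a=\chi a_0+(1-\chi)\,ws^*/|s|^2,$$
where $0\le\chi\le1$ equals $1$ near the boundary and is supported where that inequality holds. Both required conditions are convex in $a$. ∎

**Lemma 5.3.** *Let $g$ be a complex linear map from a finite-dimensional Hermitian space to the space of sections. Let $K$ be a nonempty compact subset of its domain. Suppose that $g(x)(*)=1$ on $K$, and that $g(x)$ is nowhere zero for all $x$ in a neighbourhood of $K$. Then there are a positive multiplier $m$ with $m(*)=1$ and a constant $c>1$ such that*
$$c^{-1}<\langle m\,g(x),g(x)\rangle<c \tag{3}$$
*at every point of the system, for all $x\in K$.*

*Proof.* Write $g_y(x)=g(x)(y)$. There is an $\varepsilon>0$ such that every $\ker g_y$ has distance at least $\varepsilon$ from $K$. At each point $y$ there is a positive operator $m_y$ with
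$$\langle m_yg_yx,g_yx\rangle=\operatorname{dist}(x,\ker g_y)^2.$$
On $K$ this lies between $\varepsilon^2$ and $\max_K|x|^2$. So one constant $c$ makes (3) solvable at every individual point.

Construct $m$ cell by cell. By (1) and compactness of $K$, the extension from Lemma 5.1 satisfies (3) near the boundary of the new cell. At an interior point $y$, the constant operator $m_y$ satisfies (3) near $y$. Positivity and (3) are convex conditions on $m$, so a partition of unity combines these solutions. ∎

## 6. Passing to the norm topology

Let $E(\mathcal S)$ be the Banach space of bounded sections, and put
$$O(\mathcal S)=\{s\in E(\mathcal S):s(*)=1,\ \inf|s|>0\}.$$
This is an open subset of an affine hyperplane, and we give it the norm topology. The inclusion $O(\mathcal S)\to Z(\mathcal S)$ is continuous.

**Proposition 6.1.** *Let $f:D^n\to Z(\mathcal S)$ restrict to a norm-continuous map $\partial D^n\to O(\mathcal S)$, where $n\ge0$. There is a number $v_0$ with the following property. If all cells of a subsystem $\mathcal S'$ satisfy $v_e\ge v_0$ and $k_e\le3v_e/2$, then the restriction of $f$ to $\mathcal S'$ is homotopic, through maps of the same kind, to a norm-continuous map $D^n\to O(\mathcal S')$.*

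*Proof.* We deform $f$ to a linear family and apply Lemma 5.3.

**Step 1: preparation.** By piecewise linear approximation, assume that $f(\partial D^n)$ lies in a finite-dimensional complex subspace $W\subset E(\mathcal S)$, on which $s\mapsto s(*)$ is nonzero. Choose $0<\delta<1$ with $\delta\le|f|\le\delta^{-1}$ on $\partial D^n$.

The shell $\{\delta\le|u|\le\delta^{-1}\}$ is a strong deformation retract of $V_e\setminus0$, and unit expressions preserve these bounds. A cell-by-cell homotopy relative to $\partial D^n$ therefore achieves $\delta\le|f|\le\delta^{-1}$ on all of $D^n$.

Reparametrise so that $f$ is radially constant on $|x|\ge\frac12$. Choose a continuous $j:D^n\to W$ that agrees with $f$ there and satisfies $j(x)(*)=1$. Then $u=f-j$ is uniformly bounded and vanishes for $|x|\ge\frac12$. Extend it by zero to $\mathbb R^n$.

**Step 2: homogenisation.** Choose a compactly supported continuous function $\chi$ on $\mathbb C^n$ equal to $1$ on the unit ball. Define a section-valued map $F$ on $\mathbb C^{n+1}$ by
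$$F\bigl(\lambda(1,z)\bigr)=\lambda\,\chi(z)\,u(\operatorname{Re}z),\qquad F(0,z)=0.$$
It is continuous on each cell and complex homogeneous of degree one. It satisfies $F(\kappa)(*)=0$ and $\|F(\kappa)\|\le\text{const}\cdot|\kappa|$. Put
$$\beta(x)=\min(1,2-2|x|),\qquad\kappa(x)=\beta(x)(1,x),\qquad K=\{(j(x),\kappa(x)):x\in D^n\}.$$
Since $\beta u=u$, we have $f(x)=j(x)+F(\kappa(x))$.

The section $w+F(\kappa)$ is nowhere zero for all $(w,\kappa)$ near $K$ in $W\oplus\mathbb C^{n+1}$. Near a point with $x\in\partial D^n$, this follows from $\kappa(x)=0$ and the bound on $F$. Near a point with $x$ interior, write $\kappa=\lambda(1,z)$ and $x'=\operatorname{Re}z$. Then
$$w+F(\kappa)=f(x')+\bigl(w-j(x')\bigr)+\bigl(\lambda-\beta(x')\bigr)u(x'),$$
and the last two terms are uniformly small.

Choose a compact neighbourhood $Q$ of $K$, a finite union of closed balls, such that
$$w+F(\kappa)\text{ is nowhere zero for all }(w,\kappa)\in Q. \tag{4}$$
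Put $N=\dim_{\mathbb R}(W\oplus\mathbb C^{n+1})$ and $v_0=4N+8$. From now on, restrict all sections to $\mathcal S'$, retaining $W$ as a parameter space.

**Step 3: linearisation.** We construct a homotopy $F_t$ of homogeneous maps satisfying (4), with $F_0=F$, $F_t(\kappa)(*)=0$ and $F_1$ linear. Suppose it has been constructed on the cells preceding $e$.

Continuous homogeneous maps $\Phi:\mathbb C^{n+1}\to V_e$ are the continuous sections of $\mathcal O(1)\otimes V_e$, and the linear ones are the holomorphic sections. For $b\in D_e$, define a subset of the total space by
$$\Delta_b=\bigl\{\bigl([\kappa],\ \lambda\kappa\mapsto-\lambda\,w(b)\bigr):(w,\kappa)\in Q,\ \kappa\ne0\bigr\}.$$
It is semialgebraic, of dimension at most $N$. It is closed because $Q$ is compact and $w(b)\ne0$ whenever $(w,0)\in Q$: its elements go to infinity as $\kappa\to0$. A section $\Phi$ avoids $\Delta_b$ exactly when $w(b)+\Phi(\kappa)\ne0$ on $Q$.

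The spaces of linear and of continuous sections avoiding $\Delta_b$ are simply connected by general position, since $v_e-N\ge3$. By (Au) and the relative Hurewicz theorem, the inclusion between them is $(2v_e-2N-4)$-connected. Our choice of $v_0$ gives
$$2v_e-2N-4\ge 3v_e/2\ge k_e.$$

Let $\Omega_b$ be the space of paths of sections avoiding $\Delta_b$ that start at $F(\cdot)(b)$ and end at a linear section. It is a homotopy fibre of this inclusion, so it is nonempty and $(k_e-1)$-connected. After subtracting the path $(1-t)F(\cdot)(b)$, the spaces $\Omega_b$ are the slices of an open subset of the product of $D_e$ with a fixed Banach space.

Over $\partial D_e$, the paths $\varphi_e(b)F_t$ give a section, by (1). By (Mi) it extends over $D_e$. This completes the induction.

**Step 4: normalisation.** The maps $j(x)+F_t(\kappa(x))$ form a homotopy in $Z(\mathcal S')$ relative to $\partial D^n$. Apply Lemma 5.3 to $K$ and the linear map $g(w,\kappa)=w+F_1(\kappa)$.

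The map $m^{1/2}g$ is linear and sends $K$ into $O(\mathcal S')$, so it is norm-continuous on $K$. Positivity gives
$$\bigl|(1-t)g+t\,m^{1/2}g\bigr|^2\ge(1-t)^2|g|^2+t^2|m^{1/2}g|^2.$$
Thus the straight-line homotopy from $g$ to $m^{1/2}g$ stays in $Z(\mathcal S')$ on $K$. Over $\partial D^n$ it is norm-continuous and stays in $O(\mathcal S')$. ∎

## 7. Proofs of the theorems

Take the system $\mathcal S$ of Proposition 4.2. For a bounded section or multiplier, put
$$\|s\|_\infty=\inf_{q\in P}\|s|_{\mathcal S_q}\|.$$
Divide the bounded sections and the bounded multipliers by the null spaces of this seminorm. Extension from subsystems does not increase norms, so the seminorm equals the quotient norm. We obtain a Banach space $\overline E$ and a C\*-algebra $\mathfrak A$ acting on it. The group $\pi$ acts compatibly and isometrically on both, and evaluation at $*$ descends to both.

Let $\overline O\subset\overline E$ be the union of the images of the spaces $O(\mathcal S_q)$. It is an open subset of the hyperplane $s(*)=1$.

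**Lemma 7.1.** *The following maps are $\pi$-equivariant and are weak equivalences of spaces:*
$$\overline O\leftarrow\operatorname*{hocolim}_qO(\mathcal S_q)\to\operatorname*{hocolim}_qZ(\mathcal S_q)\leftarrow\operatorname*{hocolim}_qX_q\to\widetilde X.$$

*Proof.* Homotopy groups commute with directed homotopy colimits.

For the first map, spheres and homotopies in $\overline O$ can be taken piecewise linear. Lift their finitely many vertices to $E(\mathcal S)$. By compactness, the lifted map restricts into $O(\mathcal S_q)$ for large $q$. This proves both surjectivity and injectivity on homotopy groups.

For the second map, Proposition 4.2(3) and Proposition 6.1 show that every relative homotopy class dies at a later index. The last two maps are covered by Proposition 4.2(2) and Lemma 4.1. ∎

### Proof of Theorem A

Put
$$\mathfrak a=\{a\in\mathfrak A:a(*)=0\},\qquad\mathfrak B=C_0((0,1],\mathfrak a),\qquad H=GL(\mathfrak B)\rtimes\pi.$$
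The group $GL(\mathfrak B)$ consists of paths starting at $1$, so it is contractible. The group $H$ acts continuously on $\overline O$ by
$$(\gamma,g)\cdot s=\gamma(1)\,(gs).$$
Indeed, a representative of an invertible element of $\mathfrak A$ is uniformly bounded below on some $\mathcal S_q$.

Fix $s\in\overline O$. Apply Lemma 5.2 on a suitable $\mathcal S_q$, and extend the resulting multipliers by Lemma 5.1. This shows that
$$\mathfrak B\to\{w\in\overline E:w(*)=0\},\qquad b\mapsto b(1)s$$
is surjective. By the Bartle–Graves theorem [5], a bounded linear surjection of Banach spaces has a continuous right inverse taking $0$ to $0$. Hence the orbit map of $GL(\mathfrak B)$ has a local section near $s$.

All orbits are therefore open. Since $\overline O$ is connected by Lemma 7.1, $GL(\mathfrak B)$ acts transitively. Let $G\subset H$ be the stabiliser of $s$. Then $H\to\overline O$ is a principal $G$-bundle.

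The open normal subgroup $G\cap GL(\mathfrak B)$ equals $GL(J)$, where
$$J=\{b\in\mathfrak B:b(1)s=0\}$$
is a closed left ideal. It is a complex Banach–Lie group. Conjugation by any element of $G$ is induced by a bounded complex linear automorphism of $J$. Thus $G$ is a complex Banach–Lie group.

Finally,
$$E\pi\times_\pi H\to E\pi\times_\pi\overline O$$
is a principal $G$-bundle whose total space $E\pi\times GL(\mathfrak B)$ is contractible. Lemma 7.1 now gives weak equivalences
$$BG\simeq E\pi\times_\pi\overline O\simeq E\pi\times_\pi\widetilde X\simeq X.\qquad∎$$

### Proof of Theorem B

Now $\pi$ is trivial and $G=GL(J)$. Put $A=J\cap J^*$, a C\*-algebra. Polar decomposition gives $U(A)\simeq GL(A)$, so it suffices to show that $GL(A)\to GL(J)$ is a weak equivalence.

Let $x\mapsto1+b(x)$ be a map $(D^n,\partial D^n)\to(GL(J),GL(A))$. A closed left ideal of a C\*-algebra has a right approximate unit of positive contractions [7, §1.7], and these lie in $A$. A straight-line homotopy of pairs therefore replaces $b(x)$ by $b(x)e^2$, for some $e\in A$ with $0\le e\le1$.

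For $0\le t<1$, conjugate by $h_t=1-t+te$. This preserves both $GL(J)$ and $GL(A)$. Functional calculus gives $\|e^2h_t^{-1}-e\|\le1-t$, so the homotopy extends continuously to $t=1$, with value $1+e\,b(x)\,e$.

This element is invertible because $1+b(x)e^2$ is, and $e\,b(x)\,e\in A$. Hence all relative homotopy classes vanish. ∎

### Separability

Suppose $X$ has countable homotopy groups. Choose a countable subgroup $\Lambda\subset G$ mapping onto $\pi$. Choose a separable closed subalgebra $J_0\subset J$, invariant under conjugation by $\Lambda$, such that $GL(J_0)$ contains $\Lambda\cap GL(J)$ and $\pi_*GL(J_0)\to\pi_*GL(J)$ is onto.

An open subset of a separable Banach space has countably many components and countable homotopy groups. We can therefore successively enlarge $J_i$ to a separable invariant closed subalgebra $J_{i+1}$ in which the kernel of $\pi_*GL(J_i)\to\pi_*GL(J)$ dies.

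Let $J'$ be the closure of $\bigcup J_i$. Piecewise linear approximation gives $\pi_*GL(J')=\operatorname{colim}\pi_*GL(J_i)$; compare [10]. Thus $\Lambda\cdot GL(J')$ is a separable Banach–Lie group whose inclusion in $G$ is a weak equivalence. The same argument with C\*-subalgebras applies to $A$. ∎
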